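# A short proof of the averaging principle for hyperbolic evolution systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćwiszewski and Kokocki proved that, for small $\lambda>0$, the fixed point index of the period map of $\dot u=\lambda A(t)u+\lambda F(t,u)$ equals the degree of the averaged right-hand side. We give a short proof, based on one algebraic identity and two straight-line homotopies. The differential equation is never deformed or approximated. The proof also removes the assumption that the space is separable.

## 1. The theorem

Let $E$ be a real Banach space and $V$ a Banach space densely and continuously embedded in $E$. Fix $T>0$ and $\omega>0$. For bounded $Q\subset E$, let $\beta(Q)$ be the Hausdorff measure of noncompactness: the infimum of all $r$ such that finitely many balls of radius $r$ cover $Q$.

We assume the following about the linear operators $A(t)$, $t\in[0,T]$.

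- **(A1)** $A(t)$ generates a $C_0$ semigroup on $E$ with $\|S_{A(t)}(s)\|\le e^{-\omega s}$ for $s\ge 0$.
- **(A2)** These semigroups restrict to $C_0$ semigroups on $V$, whose generators form a stable family in Kato's sense [11, §5.2].
- **(A3)** $V\subset D(A(t))$, and $t\mapsto A(t)$ is continuous with values in $\mathcal L(V,E)$.
- **(A4)** With $A_0=\frac1T\int_0^TA(t)\,dt\in\mathcal L(V,E)$, the space $(\mu_0I-A_0)V$ is dense in $E$ for some $\mu_0>-\omega$.

The map $F:[0,T]\times E\to E$ is continuous and satisfies:

- **(F1)** $F(t,\cdot)$ is locally Lipschitz, uniformly in $t$.
- **(F2)** $\|F(t,x)\|\le c(1+\|x\|)$ for some constant $c$.
- **(F3)** There is $k\in[0,\omega)$ such that $\beta(F([0,T]\times Q))\le k\beta(Q)$ for all bounded $Q$.

Let $\widehat A$ be the closure of $A_0$ in $E$, and let $\widehat F(x)=\frac1T\int_0^TF(t,x)\,dt$. For $\lambda>0$, let $u_\lambda(\cdot\,;x)$ be the mild solution of
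$$\dot u=\lambda A(t)u+\lambda F(t,u),\qquad u(0)=x,$$
and put $\Phi_\lambda(x)=u_\lambda(T;x)$. Write $\deg$ for the topological degree of condensing vector fields. As in [4], define
$$\operatorname{Deg}(\widehat A+\widehat F,U):=\deg(I+\widehat A^{-1}\widehat F,U).$$

**Theorem (averaging principle).** *Assume (A1)–(A4) and (F1)–(F3). Let $U\subset E$ be open and bounded, with $\widehat Ax+\widehat F(x)\ne0$ for all $x\in\partial U\cap D(\widehat A)$. Then there is $\lambda_0>0$ such that, for all $\lambda\in(0,\lambda_0]$, the map $\Phi_\lambda$ is condensing, has no fixed point on $\partial U$, and*
$$\deg(I-\Phi_\lambda,U)=\operatorname{Deg}(\widehat A+\widehat F,U).$$

### Previous work

This is the main theorem of Ćwiszewski and Kokocki [4, Theorem 4.4]. Our hypotheses are their $(Hyp_1')$, $(Hyp_2)$–$(Hyp_4)$ and $(F_1)$–$(F_3)$. They assume in addition that $E$ is separable, $A(0)=A(T)$ and $F(0,\cdot)=F(T,\cdot)$.

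The finite-dimensional prototype is Krasnosel'skii's formula for the index of the translation operator [10]. For time-independent $A$, infinite-dimensional versions were proved for compact semigroups [2], for semigroups of strict contractions [3], and for sectorial operators [9]. A different approach to periodic problems and averaging uses condensing operators on spaces of functions [7].

The only proof of the theorem in the above generality that I know of is the one in [4]. It uses:

1. a parameter-dependent Chernoff product formula, derived from the Trotter–Kato theorem (Theorem 2.1 and Lemma 4.3 there);
2. compactness and parameter-continuity theorems for evolution systems and their solutions, and an integral inequality for $\beta$ in separable spaces (Section 3);
3. replacement of the nonlinearity by a compact locally Lipschitz map (Lemma 4.6);
4. a deformation of $A(t)$ to $-I$, controlled by extending the equation to $[0,2T]$ and iterating over about $1/\lambda$ periods (Lemma 4.7);
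5. a previously proved Krasnosel'skii formula for $\dot u=-u+F(u)$ with $F$ completely continuous (Lemma 4.8).

### What is new

The proof below uses none of these five ingredients and none of the three additional assumptions. Beyond elementary analysis, it quotes only the textbook results that give the statement its meaning: Kato's existence theorem, the Lumer–Phillips theorem, and the degree with its homotopy invariance.

In finite dimensions one divides $I-\Phi_\lambda$ by the number $\lambda T$ and passes to a uniform limit. This fails when $A(t)$ is unbounded. We divide instead by the operator $I-M_\lambda$, where $M_\lambda$ is the period map of the linear equation. The quotient tends to $I+\widehat A^{-1}\widehat F$, and the division does not change the degree because $\|M_\lambda\|<1$.

The individual devices are classical. Inverting $I-M_\lambda$ is the usual way to solve a linear periodic problem. Step 1 below is the standard argument that stability and consistency give convergence of inverses (compare [6, §III.4]). Estimating integrals by convex hulls, as in Step 2, is standard for differential equations in Banach spaces [1, 5]. The contribution is to combine them into a direct proof of the degree formula.

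## 2. Standard background

**The evolution system.** By Kato's theorem ([8]; [11, Ch. 5, Theorem 3.1]), under (A1)–(A3) the family $\lambda A(t)$, for each $\lambda>0$, generates an evolution system $R_\lambda(t,s)$. It is strongly continuous on $\Delta=\{(t,s):0\le s\le t\le T\}$, with $R_\lambda(t,t)=I$ and
$$\|R_\lambda(t,s)\|\le e^{-\lambda\omega(t-s)},\qquad \partial_sR_\lambda(t,s)v=-\lambda R_\lambda(t,s)A(s)v\quad(v\in V).\tag{1}$$
This is our only use of (A2).

**Mild solutions.** By definition, $u_\lambda(\cdot\,;x)$ is the continuous solution of
$$u_\lambda(t;x)=R_\lambda(t,0)x+\lambda\int_0^tR_\lambda(t,s)F(s,u_\lambda(s;x))\,ds.\tag{2}$$
For fixed $\lambda$, it exists on $[0,T]$, is unique, and depends continuously on $x$. We recall the usual argument. Picard iteration gives local existence and uniqueness. Gronwall's inequality and (F2) give
$$1+\|u_\lambda(t;x)\|\le(1+\|x\|)e^{\lambda cT}.\tag{3}$$
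So the integrand in (2) is bounded. Hence the solution has a limit at the right end of any interval of existence, and it continues up to $T$. Finally, the trajectory of $x$ is compact, so (F1) gives one Lipschitz constant $L$ on all balls of some radius $r$ centred on it. Gronwall's inequality then yields $\|u_\lambda(t;x')-u_\lambda(t;x)\|\le e^{\lambda LT}\|x'-x\|$ whenever the right side is less than $r$.

**The averaged operator.** The Lumer–Phillips theorem [6, II.3.14–15] says that a densely defined dissipative operator $B$ is closable, and that its closure generates a contraction semigroup if $\mu I-B$ has dense range for some $\mu>0$. In that case $(\nu I-\overline B)^{-1}$ exists on $E$ and has norm at most $1/\nu$ for every $\nu>0$.

Given $v\in V$, choose $p\in E^*$ with $\|p\|\le1$ and $p(v)=\|v\|$. Differentiating $p(S_{A(t)}(s)v)\le e^{-\omega s}\|v\|$ at $s=0$, where equality holds, gives $p(A(t)v)\le-\omega\|v\|$. Averaging in $t$ shows that $B=A_0+\omega I$ is dissipative. By (A4) the theorem applies, and $\nu=\omega$ gives
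$$\widehat A^{-1}\in\mathcal L(E),\qquad\|\widehat A^{-1}\|\le1/\omega.\tag{4}$$
Since the closure of $A_0$ is surjective, $A_0V$ is dense in $E$.

**Measure of noncompactness.** The function $\beta$ is monotone, subadditive under sums of sets, positively homogeneous, and unchanged by taking closed convex hulls. It satisfies $\beta(Q\cup Q')=\max\{\beta(Q),\beta(Q')\}$ and vanishes exactly on relatively compact sets [1, Ch. 1].

We also need a simple observation, of which versions appear in [3, 4]. Let $\mathcal S$ be a family of linear operators of norm at most $a$, such that $\mathcal Sy=\{Sy:S\in\mathcal S\}$ is relatively compact for each $y\in E$. Then
$$\beta(\mathcal SQ)\le a\,\beta(Q)\quad\text{for bounded }Q.\tag{5}$$
Indeed, if $Q$ lies within distance $r$ of a finite set $N$, then $\mathcal SQ$ lies within distance $ar$ of the relatively compact set $\mathcal SN$.

**Degree.** A continuous map $f:\overline U\to E$ with bounded range is a *strict set contraction* if, for some $q<1$, we have $\beta(f(Q))\le q\beta(Q)$ for all $Q\subset\overline U$. Such maps are condensing. We use only one property of the degree.

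> **(D)** If $f,g$ are strict set contractions and $(1-\theta)f+\theta g$ has no fixed point on $\partial U$ for any $\theta\in[0,1]$, then $\deg(I-f,U)=\deg(I-g,U)$.

This is a case of invariance under condensing homotopies [1, Ch. 3], since the homotopy maps $[0,1]\times Q$ into $\operatorname{conv}(f(Q)\cup g(Q))$.

## 3. Proof of the theorem

For $\lambda>0$ put $M_\lambda=R_\lambda(T,0)$. By (1),
$$\|M_\lambda\|\le e^{-\lambda\omega T}\le\frac1{1+\lambda\omega T}<1.\tag{6}$$
We may therefore define
$$K_\lambda=\lambda T(I-M_\lambda)^{-1},\qquad G_\lambda(x)=\frac1T\int_0^TR_\lambda(T,s)F(s,u_\lambda(s;x))\,ds,\qquad H_\lambda=K_\lambda G_\lambda .$$
Equation (2) at $t=T$ reads $\Phi_\lambda=M_\lambda+\lambda TG_\lambda$. This gives the key identity
$$\boxed{\,I-\Phi_\lambda=(I-M_\lambda)(I-H_\lambda).\,}\tag{7}$$

For $\lambda=0$ put $R_0(t,s)=I$, $u_0(t;x)=x$ and $K_0=-\widehat A^{-1}$. Then (2) and (3) still hold, and the formulas above give $G_0=\widehat F$ and $H_0=-\widehat A^{-1}\widehat F$. The fixed points of $H_0$ are exactly the zeros of $\widehat A+\widehat F$. For each $\lambda\ge0$, the maps $G_\lambda$ and $H_\lambda$ are continuous and bounded on bounded sets.

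We shall join $H_0$ to $H_\lambda$, and $H_\lambda$ to $\Phi_\lambda$, by straight lines.

### Step 1. The linear operators converge

*We have $\|K_\lambda\|\le\omega^{-1}+\lambda T$ for all $\lambda\ge0$. For every $y\in E$, as $\lambda\to0$,*
$$R_\lambda(t,s)y\to y\ \text{ uniformly on }\Delta,\qquad K_\lambda y\to K_0y.\tag{8}$$

The bound follows from (6) and the Neumann series when $\lambda>0$, and from (4) when $\lambda=0$.

For $v\in V$, integrating (1) gives
$$R_\lambda(t,s)v-v=\lambda\int_s^tR_\lambda(t,r)A(r)v\,dr.\tag{9}$$
The right side has norm at most $\lambda T\max_r\|A(r)v\|$. This proves the first limit in (8) on $V$. It extends to $E$ by density, since $\|R_\lambda(t,s)\|\le1$.

Now let $y=-A_0v$ with $v\in V$. By (9), the first limit, and dominated convergence,
$$y_\lambda:=\frac{v-M_\lambda v}{\lambda T}=-\frac1T\int_0^TR_\lambda(T,r)A(r)v\,dr\longrightarrow y .$$
Since $K_\lambda y_\lambda=v=K_0y$, we get $K_\lambda y-K_0y=K_\lambda(y-y_\lambda)\to0$. Such vectors $y$ are dense and the norms $\|K_\lambda\|$ stay bounded, so the second limit holds on all of $E$.

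### Step 2. A compactness estimate

Since $k<\omega$, we can fix $\delta>0$ so small that $\delta Tk<1$ and
$$q:=(\omega^{-1}+\delta T)\,\ell<1,\qquad\text{where }\ \ell:=\frac{k}{1-\delta Tk}.$$

*Let $\Lambda\subset[0,\delta]$ be a compact set with no positive accumulation point. Then, for bounded $Q\subset E$,*
$$\beta\Big(\bigcup_{\lambda\in\Lambda}G_\lambda(Q)\Big)\le\ell\,\beta(Q),\qquad\beta\Big(\bigcup_{\lambda\in\Lambda}H_\lambda(Q)\Big)\le q\,\beta(Q).\tag{10}$$

The positive points of $\Lambda$ are isolated. So by (8), for each $y$ the maps $(\lambda,t,s)\mapsto R_\lambda(t,s)y$ and $\lambda\mapsto K_\lambda y$ are continuous on the compact sets $\Lambda\times\Delta$ and $\Lambda$. Thus (5) applies to
$$\mathcal R=\{R_\lambda(t,s):\lambda\in\Lambda,\ (t,s)\in\Delta\}\quad\text{and}\quad\mathcal K=\{K_\lambda:\lambda\in\Lambda\},$$
with $a=1$ and $a=\omega^{-1}+\delta T$ respectively. Consider the sets
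$$W=\{u_\lambda(t;x):\lambda\in\Lambda,\ t\in[0,T],\ x\in Q\},\qquad C=\overline{\operatorname{conv}}\big(\{0\}\cup\mathcal R\,F([0,T]\times W)\big).$$
They are bounded by (3) and (F2).

The mean of a continuous $C$-valued function lies in $C$, so $G_\lambda(Q)\subset C$ for $\lambda\in\Lambda$. For the same reason, the last term of (2) lies in $\lambda tC$. This set is contained in $\delta TC$, because $C$ is convex and contains $0$. Hence $W\subset\mathcal RQ+\delta TC$. Now (5) and (F3) give
$$\beta(C)\le k\,\beta(W)\le k\big(\beta(Q)+\delta T\beta(C)\big).$$
So $\beta(C)\le\ell\beta(Q)$, which proves the first inequality in (10). The second follows from (5), since $H_\lambda(Q)\subset\mathcal KC$.

Taking $\Lambda=\{\lambda\}$ shows that $H_\lambda$ is a strict set contraction for $0\le\lambda\le\delta$. So is $\Phi_\lambda=M_\lambda+\lambda TG_\lambda$ for $0<\lambda\le\delta$. Indeed, $\ell=q\omega/(1+\delta\omega T)$, so by (6) and (10) the constant for $\Phi_\lambda$ is at most
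$$\frac1{1+\lambda\omega T}+\lambda T\ell\le\frac{1+q\lambda\omega T}{1+\lambda\omega T}<1.$$

### Step 3. From $H_0$ to $H_\lambda$

*Let $\lambda_n\in(0,\delta]$ tend to $0$, let $\theta_n\in[0,1]$, and let $(x_n)$ be a bounded sequence with*
$$x_n=(1-\theta_n)H_0(x_n)+\theta_nH_{\lambda_n}(x_n).\tag{11}$$
*Then a subsequence of $(x_n)$ converges to a fixed point of $H_0$.*

Take $Q=\{x_n:n\ge1\}$ and $\Lambda=\{0\}\cup\{\lambda_n:n\ge1\}$. By (11), $Q\subset\operatorname{conv}\bigcup_{\lambda\in\Lambda}H_\lambda(Q)$, so (10) gives $\beta(Q)\le q\beta(Q)$. Hence $\beta(Q)=0$, and after passing to a subsequence, $x_n\to x$.

By (2), (3), (F2) and (8), for every $s\in[0,T]$,
$$u_{\lambda_n}(s;x_n)=R_{\lambda_n}(s,0)x_n+O(\lambda_n)\longrightarrow x.$$
Therefore $R_{\lambda_n}(T,s)F(s,u_{\lambda_n}(s;x_n))\to F(s,x)$, and dominated convergence gives $G_{\lambda_n}(x_n)\to\widehat F(x)$. The operators $K_{\lambda_n}$ are uniformly bounded and converge strongly to $K_0$, so $H_{\lambda_n}(x_n)\to H_0(x)$. Also $H_0(x_n)\to H_0(x)$. Thus (11) gives $x=H_0(x)$, as claimed.

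The set $\partial U$ is closed and bounded, and by hypothesis it contains no fixed point of $H_0$. It follows that there is $\lambda_0\in(0,\delta]$ such that $(1-\theta)H_0+\theta H_\lambda$ has no fixed point on $\partial U$ for any $\theta\in[0,1]$ and $\lambda\in(0,\lambda_0]$. By (D),
$$\deg(I-H_\lambda,U)=\deg(I-H_0,U)=\operatorname{Deg}(\widehat A+\widehat F,U)\qquad(0<\lambda\le\lambda_0).\tag{12}$$

### Step 4. From $H_\lambda$ to $\Phi_\lambda$

Let $0<\lambda\le\lambda_0$ and $\theta\in[0,1]$. By (7),
$$I-\big((1-\theta)H_\lambda+\theta\Phi_\lambda\big)=(I-\theta M_\lambda)(I-H_\lambda).$$
The operator $I-\theta M_\lambda$ is invertible by (6), and $I-H_\lambda$ does not vanish on $\partial U$ by Step 3. So $(1-\theta)H_\lambda+\theta\Phi_\lambda$ has no fixed point on $\partial U$. In particular, $\Phi_\lambda$ has none. By (D) and (12),
$$\deg(I-\Phi_\lambda,U)=\deg(I-H_\lambda,U)=\operatorname{Deg}(\widehat A+\widehat F,U).\qquad\blacksquare$$

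## 4. Two by-products

**Branching points.** Suppose that $\lambda_n\to0^+$, that $\Phi_{\lambda_n}(x_n)=x_n$, and that $(x_n)$ is bounded. By (7), equation (11) holds with $\theta_n=1$. By Step 3, a subsequence of $(x_n)$ converges to a zero of $\widehat A+\widehat F$. This contains the necessary condition for branching in [4, Theorem 4.1], where convergence of $(x_n)$ is assumed.

**The Krasnosel'skii formula.** Let $A$ and $F$ be independent of $t$ and satisfy (A1) and (F1)–(F3). Then (A2)–(A4) hold with $V=D(A)$ in the graph norm, and $\Phi_\lambda$ is the time-$\lambda T$ map of $\dot u=Au+F(u)$. If $A+F$ has no zero on $\partial U$, the theorem says that the time-$t$ map has fixed point index $\operatorname{Deg}(A+F,U)$ on $U$ for all small $t>0$. So the Krasnosel'skii formula of [3] follows under these hypotheses in an arbitrary Banach space. Its special case $A=-I$, with $F$ completely continuous, is the result that [4] takes as an input.
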